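# Many-body localization under slow periodic driving, down to the Landau–Zener scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a spin chain with disorder strength $W$ and interaction length $\xi$, driven with amplitude $g\ll W$ at frequency $\nu$. For every $\nu\ge W(g/W)^{c/\xi}$, we prove that the Floquet operator is generated by a quasi-local, fully many-body localized Hamiltonian with probability at least $\exp(-(g/W)^cL)$, where $L$ is the length of the chain. No hypothesis on level statistics is made. The drive need only have bounded variation, so square pulses are allowed at frequencies far below their amplitude. An example shows that the exponent $1/\xi$ is optimal up to a constant factor. In the infinite chain we obtain a sub-ballistic light cone at all large times and a stretched-exponential memory time.

---

**Introduction.** Abanin, De Roeck and Huveneers [1] argued that a many-body localized (MBL) chain stays localized under a fast periodic drive; see also [2,3]. For a general drive their conditions are
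$$g/\nu\ll1,\qquad g^2/(\nu W)\ll1. \tag{1}$$
For a smooth drive they estimated a lower threshold from Landau–Zener crossings,
$$\nu_c\sim g\,(g/W)^{1/a},\qquad a=\tfrac12\,\xi\log2. \tag{2}$$
Both arguments are heuristic, and [1] leaves open how to reach (2) by canonical transformations. Related estimates appear in [4,5]. For non-smooth drives, (1) was expected to be necessary [1]. The same expectation was stated for square waves in [6].

Rigorous all-time results concern other settings. For static chains, MBL has been derived from an unproved hypothesis on level spacings [7,8]. Without that hypothesis, De Roeck, Giacomin, Huveneers and Prośniak [9] proved static MBL with probability $e^{-\epsilon L}$, with $\epsilon$ small. For one driven particle, Ducatez and Huveneers [10] proved localization at low frequency for monochromatic drives, and at $\nu\gtrsim W$ for square-integrable ones. For interacting driven systems, the available heating bounds hold for finite times [11,12]. We know of no all-time theorem for the model of [1], at any frequency.

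This paper has two parts.

(a) We construct a convergent iteration for interacting Floquet chains. It proves localization, in the sense of [9], under (1).

(b) We precede it with an adiabatic transformation. This extends localization to frequencies of the form (2), for all drives of bounded variation, and so removes the condition $g/\nu\ll1$ even for square waves. We also show that the conclusion can fail just below (2).

The time-periodic transformations follow [1]. Fractional moments and the separate treatment of strongly overlapping terms come from [7,9], and our "tails" are the gap diagrams of [9]. The adiabatic step and the control of denominators through Lemmas 3 and 4 are specific to this paper.

**Model.** On a chain of $L$ spins with Pauli matrices $X_x,Z_x$, let
$$H(t)=\sum_xh_xZ_x+\sum_{|J|\ge2}D^0_J+g\sum_{|I|\ge2}v_I(\nu t).$$
The $h_x$ are independent and uniform on $[-W,W]$. The other terms are Hermitian, do not depend on $h$, and act on the intervals $J$ and $I$. Each $D^0_J$ is diagonal in the $Z$ basis, and each $v_I$ is 1-periodic. We assume
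$$\|D^0_J\|\le We^{-(|J|-1)/\xi},\qquad \sup\|v_I\|+\mathrm{Var}(v_I)\le e^{-(|I|-2)/\xi},$$
where Var is the total variation over a period. Let $T=1/\nu$ and let $U(t)$ be the propagator. The letters $c,C$ denote absolute positive constants.

We consider two regimes:

- (i) $\gamma=g/W$ and $\nu\ge W\gamma^{c\kappa}$, where $\kappa=\min\{1/\xi,\log(1/\gamma)\}$;
- (ii) $\gamma=g/\nu+g^2/(\nu W)$, $\nu\ge W$, and each $v_I$ has zero mean.

**Theorem 1.** *There are $c,\xi_0,\gamma_0>0$ such that the following holds in either regime if $\xi\le\xi_0$ and $\gamma\le\gamma_0$. For every $L$, with probability at least $\exp(-\gamma^cL)$,*
$$U(t)=P(t)^\dagger e^{-i\Phi(t)}P(0)\qquad\text{for all }t\ge0 .$$
*Here $\Phi=\sum_J\Phi_J$ is diagonal, $\Phi_J$ acts on the interval $J$, and*
$$\Phi(t+T)=\Phi(t)+\Phi(T),\qquad \|\Phi_J(t)\|\le CW(t+T)e^{-|J|}.$$
*The unitary $P$ is $T$-periodic. If $O$ acts on one site $x$ and $\|O\|\le1$, then $POP^\dagger$ and $P^\dagger OP$ are within $\gamma^c$ of $O$. For every $r\geq 0$ they are also within $\gamma^ce^{-r}$ of operators acting on $[x-r,x+r]$.*

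Thus $U(T)=e^{-iTH_*}$, where $H_*=P(0)^\dagger\Phi(T)P(0)/T$ is quasi-local. It has the complete set of local integrals of motion $\tau_x=P(0)^\dagger Z_xP(0)$.

For small $\xi$, the two regimes together contain the region (1). For the nearest-neighbour toy model of [1], $\xi$ can be taken arbitrarily small, and (i) becomes $\nu\ge W\exp(-c\log^2(W/g))$.

**Corollary.** *Consider the infinite chain under the same assumptions, with time in units of $1/(W+g)$ and a possibly smaller $c$.*

*(a) For each $x$, with probability at least $1-\gamma^c$, we have $\|Z_x(t)-Z_x\|\le\gamma^c$ for all $0\le t\le\exp(\gamma^{-c})$.*

*(b) Almost surely, for every local $O$ and all large $t$, the operator $O(t)$ is within $\|O\|/t$ of one acting on $[-t^{\gamma^c},t^{\gamma^c}]$.*

**Localization at high frequency.** Set $W=1$. We may assume that the $v_I$ are smooth (Supplementary Material V).

A *label* is a finite interval of $\mathbb Z$ meeting the chain. A term with label $I$ acts on the spins in $I$ and depends only on the fields $h_I$. A *transition* is a pair $(\sigma,\sigma')$ of spin configurations, and its *flips* are the sites where they differ.

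Given a norm on periodic functions, $|V_I|$ denotes the largest norm of a matrix element of $V_I$. Passing to operator norms costs at most a factor $2^{|I|}$. We say that $H$ has *$(m,\mu)$-form* if
$$H=\sum_xh_xZ_x+\sum_{|J|<m}D_J+\sum_{|I|\ge m}V_I,\qquad |V_I|\le e^{-\mu|I|},$$
where the $D_J$ are diagonal and the flips of $V_I$ are at distance at least $m$ from the complement of $I$. No bound on the size of the short terms $D_J$ is imposed.

We treat the labels of length at least $m$ one at a time, in order of increasing length. The label $Q$ being treated is the *core* of the step. Let $n=|Q|$ and write $H=E+V$. Here $E$ contains the fields and all terms with labels shorter than $n$. These terms are already diagonal, and we call them $D_J$.

Let $V_Q^{\rm od}$ be the off-diagonal part of $V_Q$. Define the periodic anti-Hermitian *generator* $A$ by
$$(\Delta-i\partial_t)A_{\sigma\sigma'}=(V_Q^{\rm od})_{\sigma\sigma'},\qquad \Delta=E_{\sigma\sigma}-E_{\sigma'\sigma'}. \tag{3}$$
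Then $[A,E]+i\dot A=-V_Q^{\rm od}$. The change of frame $e^A$ therefore leaves $E$ unchanged and replaces $V$ by
$$V-V_Q^{\rm od}+\sum_{k\ge1}\frac{\mathrm{ad}_A^k}{k!}\Big(V-\frac{V_Q^{\rm od}}{k+1}\Big). \tag{4}$$
In Supplementary Material I we split $A$ into terms $A_I$ with $n<|I|\le3n$. A nested commutator receives the union of the labels of its factors. All new terms thus have labels longer than $n$.

Let $\bar\Delta$ be the time average of $\Delta$, and let $d=\mathrm{dist}(\bar\Delta,2\pi\nu\mathbb Z)$. The periodic solution of $(\Delta-i\partial_t)A=f$ satisfies
$$A(t)=\frac{i}{1-e^{-iT\bar\Delta}}\int_{t-T}^te^{-i\int_{t'}^t\Delta}f(t')\,dt',\qquad \sup|A|\le\frac{\pi}{2d}\cdot\frac1T\int_0^T|f|. \tag{5}$$
Accordingly, we measure generators in the supremum norm and Hamiltonian terms by their time-averaged modulus.

**Proposition.** *There is an absolute constant $\mu$ such that the following holds for all large $m$. Let $T\le1$, and let the fields be independent and uniform on $[-w,w]$ with $w\ge1$. For $|I|<m$, let $\mathcal B_I$ be an event, possibly empty, that depends only on $h_I$ and has probability at most $e^{-m}$. Call $h_J$ admissible if it avoids all these events with $I\subset J$. Assume:*

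1. *$H$ has $(m,\mu)$-form. Each term is defined at admissible points and extends analytically, with the same bound, to the polydisc of radius $e^{-4m}$ around each of them.*
2. *For $|J|<m$, we have $|D_J(h)-D_J(h')|\le e^{-m-2|J|}\|h-h'\|_\infty$ whenever $h$ is admissible and $h'$ is admissible or lies in the polydisc around $h$.*

*Then, with probability at least $\exp(-e^{-m/3}L)$, the fields are admissible, all steps are well defined, and $|V_I|,|A_I|\le e^{-\mu|I|/2}$ at every step.*

The proof occupies Supplementary Material I–III. We also need an elementary bound, proved in V.

**Lemma 1.** *Suppose $A^{(k)}=\sum_IA_I^{(k)}$ and $\sum_k\|A^{(k)}_I\|\le\epsilon e^{-\alpha|I|}$, with $\epsilon\le1$ and $\alpha\ge3$. Conjugating an operator $O$ with label $B$ by an ordered product of the $e^{A^{(k)}}$ gives $O+\sum_{I\supset B}O_I$, where $O_I$ has label $I$ and*
$$\|O_I\|\le\epsilon\, e^{|B|}e^{-(\alpha-3)(|I|-|B|)}\|O\|.$$

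*Proof of Theorem 1 for $\nu\ge1$.* Fix
$$m=\lfloor\log(1/\gamma)/(200\mu)\rfloor .$$
In regime (i), enlarge the label of each $gv_I$ by $m$ sites on both sides. Since $\gamma e^{2\mu m}\le\gamma^{0.99}$ and $1/\xi$ is large, this gives an $(m,\mu)$-form. Its short terms do not depend on $h$.

In regime (ii), first change frame by an ordered product of the $e^{A_I}$, where $A_I(t)=ig\int_0^tv_I(\nu t')dt'$. The terms $i\dot A_I$ cancel the drive. By Lemma 1 with $\alpha=2\mu$ and $\epsilon=Cg/\nu$, the remaining corrections are affine in $h$ and bounded by
$$C(1+g)(g/\nu)e^{-\mu|I|}=C\gamma e^{-\mu|I|}.$$
Enlarge their labels in the same way.

Now apply the Proposition. The generators used, taken together, satisfy Lemma 1 with $\epsilon=\gamma^c$ and $\alpha=10$. The product of the rotations therefore converges to a periodic unitary $P(t)$ with the stated locality. The remainder $V$ tends to zero, and $\Phi(t)$ is the time integral of the limiting $E$. ∎

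**Localization at lower frequency.** Let $\nu<1$ in regime (i), and put $\lambda=\nu t$. Transitions of range below $m$ rarely undergo a level crossing, so they can be removed at fixed $\lambda$. Longer transitions will turn out to be weaker than $\nu$.

Set $\mu_1=\kappa/100$ and $m_1=\lceil10\log(1/\gamma)/\kappa\rceil$. For small $\xi_0$ and $\gamma_0$,
$$10\le m_1<m,\qquad \mu_1\ge10\mu,\qquad \mu_1m_1\ge20\mu m. \tag{6}$$
Enlarge the labels of the drive by $m_1$ sites on both sides. Since $\mu_1(2m_1+2)\le\frac14\log(1/\gamma)$, this puts $H$ in $(m_1,\mu_1)$-form for the norm $\sup|f|+\int_0^1|f'|\,d\lambda$.

Perform the steps (3)–(4) at fixed $\lambda$, omitting $\partial_t$, for all cores with $m_1\le|Q|<m$. Let $\Omega(\lambda)$ be the product of the rotations. Supplementary Material IV defines events $\mathcal B_Q$ as in the Proposition, outside which
$$|V_I|\le e^{-2\mu_1|I|/3},\qquad |A_I|\le e^{-\mu_1|I|/2}, \tag{7}$$
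$$i\Omega'\Omega^{-1}=\sum_{|I|>m_1}R_I,\qquad \int_0^1\|R_I\|\,d\lambda\le e^{-\mu_1|I|/4}. \tag{8}$$
It also verifies the analyticity and Lipschitz assumptions of the Proposition.

*Proof of Theorem 1 for $\nu<1$.* In the moving frame, with $\lambda$ as time, the Hamiltonian has period 1 and equals
$$\nu^{-1}E+\nu^{-1}\sum_{|I|\ge m}V_I+\sum_{|I|>m_1}R_I. \tag{9}$$
Its fields are uniform on $[-1/\nu,1/\nu]$. Dividing both fields and energies by $\nu$ preserves Lipschitz constants and enlarges the polydiscs.

The assumption $\nu\ge\gamma^{c\kappa}$ gives $\nu^{-1}\le e^{\mu_1m/3}$ if $c$ is small. By (6)–(8), each term of either sum in (9) is then bounded by $\frac12e^{-\mu(|I|+2m)}$. Enlarging their labels by $m$ sites on both sides gives an $(m,\mu)$-form. The Proposition applies, and we conclude as before, including $\Omega$ in $P$. ∎

The inertial terms $R_I$ in (9) carry no factor $1/\nu$, and only the total variation of the drive enters their bound. A jump of the drive acts as a weak quench, whose strength is set by $g/W$ rather than $g/\nu$.

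The next result, proved in Supplementary Material VI, shows that the frequency range has the right form.

**Theorem 2.** *Let $\xi\le1$, $\gamma=g/W$, and let $a$ be as in (2). There is a smooth zero-mean drive in our class, with $D^0=0$, with the following property. If*
$$\nu\le g\,\big(\gamma/\log^2(1/\gamma)\big)^{1/a},$$
*then for each site $x$, with probability $1-o(1)$ as $\gamma\to0$, every operator $\tau$ commuting with $U(T)$ satisfies $\|\tau-Z_x\|\ge1-o(1)$.*

**Discussion.** For $1/\log(W/g)\le\xi\le\xi_0$, the lowest frequency $\nu_c$ down to which Theorem 1 holds for all drives in our class satisfies
$$c\,\xi^{-1}\log(W/g)\le\log(W/\nu_c)\le C\,\xi^{-1}\log(W/g).$$
This establishes the form of (2) from both sides and extends it to square waves. We do not determine the constant in the exponent.

Two limitations remain. First, as in [9], the probability in Theorem 1 is close to one only for $L\ll\gamma^{-c}$. We do not prove that the infinite chain almost surely has local integrals of motion; our results for it are those of the Corollary. Second, Theorem 2 does not prove thermalization, and its example is not nearest-neighbour.

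---

## Supplementary Material

Sections I–III prove the Proposition. Section IV derives (7) and (8). Section V contains Lemma 1, the reduction to smooth drives and the Corollary. Section VI proves Theorem 2.

**I. Histories.** Consider a step with core $Q$ and $|Q|=n$. Let $Q^+$ be $Q$ with one site added on the right. For a *window* $I\supset Q^+$, let $\Delta_I$ be $\Delta$ computed from the fields and the $D_J$ with $J\subset I$. Put $G_I=(\Delta_I-i\partial_t)^{-1}$, and put $G_I=0$ if $I\not\supset Q^+$. Define, for each transition,
$$A_{[x,y]}=\big(G_{[x,y]}-G_{[x+1,y]}-G_{[x,y-1]}+G_{[x+1,y-1]}\big)V_Q^{\rm od}.$$

Only labels $J$ containing a flip contribute to $\Delta$. If $|J|<m$, such a label lies in $Q$. In every case $|J|<n$, so $J$ cannot stick out of $Q^+$ on both sides. Hence $A=\sum_IA_I$ with $n<|I|\le3n$.

Suppose $I=[x,y]$ sticks out of $Q^+$ on both sides. Put $l=\Delta_{[x+1,y]}-\Delta_I$ and $r=\Delta_{[x,y-1]}-\Delta_I$. By the resolvent identity, the bracket above equals
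$$G_{[x,y]}\,r\,G_{[x,y-1]}\,l\,G_{[x+1,y]}+G_{[x,y-1]}\,l\,G_{[x+1,y]}\,r\,G_{[x+1,y-1]}.$$
The other cases have fewer factors. If $\Gamma\ge1$ bounds the resolvents, then
$$|A_I(\sigma,\sigma')|\le C\Gamma^3\,|V_Q(\sigma,\sigma')|\sum_{J_-,J_+}|D_{J_-}|\,|D_{J_+}|. \tag{S1}$$
The *tails* $J_-$ and $J_+$ each contain a flip and stick out of $Q^+$ on the left and right respectively, with $Q^+\cup J_-\cup J_+=I$. They are evaluated at $\sigma$ or $\sigma'$, and either may be absent. In particular, if $|V_J|\le e^{-\alpha|J|}$ for $m\le|J|\le n$, with $\alpha\geq1$, then
$$|A_I|\le C\Gamma^3e^{-\alpha(|I|-1)}. \tag{S2}$$

Iterating (4) bounds any matrix element of $V_I$ by a sum of products, with coefficients at most 1. Each product consists of one initial term and a sequence of generator terms, commuted with it in the order of the steps. A generator term may be left *frozen*. Otherwise it is *expanded* by (S1), and its core and tails are treated in the same way.

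We call the resulting tree a *history*. Its leaves are initial terms and frozen generators. It has two kinds of binary vertex:

- a *commutator vertex* $\hat u$, where a generator $u$ with core length $n_u$ meets the product formed so far;
- a *tail vertex*, where a tail is joined to $Q^+$ or to its union with the other tail.

A history also records the transitions of its leaves, the side on which each generator multiplies, and the spins on the added sites. For each expanded generator it records one of the four windows, since we bound $\Gamma^3$ by a sum over them.

Every vertex $v$ then has a label $I_v$ and a set of flips $F_v$. At a binary vertex, $I_v$ is the union of the children's labels and $F_v$ is the symmetric difference of their flips. The *overlap* $\omega_v$ is the intersection of the children's labels.

Let $N$ be the length of the root label, $S$ the total length of the leaves, $\omega=\sum_v|\omega_v|$, and $p$ the number of expanded generators. Three properties will be used.

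**(H1)** Both labels joined at $\hat u$ have length at least $n_u$. Every generator below $\hat u$ has core length at most $n_u$. This follows from the order of the steps.

**(H2)** The overlap $\omega_{\hat u}$ contains a flip of one of the two children. Indeed, split both operators according to their sets of flips. Parts that are both diagonal on the overlap commute, and we discard them. Flips remain at distance at least $m$ from the complement of their label, so $|\omega_{\hat u}|\ge m$.

**(H3)** We have $S=N+\omega-p$ and $p\le\omega/m$, so $N\le S\le N+\omega$. There are at most $S/m$ generators. A site $x$ lies in at most $1+\#\{v:x\in\omega_v\}$ leaves. These facts follow from (H2) and induction on the tree.

**Lemma 2.** *Every history satisfies $\sum_u\sqrt{n_u}\le2S$. At most $C^S$ histories have a given root label and a given $S$.*

*Proof.* At $\hat u$, the leaf lengths $S_1,S_2$ of the two subtrees are at least $n_u$. Hence
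$$\sqrt{S_1}+\sqrt{S_2}-\sqrt{S_1+S_2}\ge\tfrac12\sqrt{n_u}.$$
The left side is nonnegative at tail vertices too. Its sum over all binary vertices telescopes to at most $S$, which proves the first claim.

For the second, we encode a history in $CS$ bits. Consider an initial term with label $B$ and the sequence $u_1,\dots,u_k$ commuted with it. Link $u_i$ to $u_{i-1}$ if they have the same core. Otherwise link it to $B$, or to an earlier $u_j$, whose label it meets. Link the initial terms of the core and tails of an expanded generator to that generator. The links form a plane tree with at most $2S$ vertices, whose shape costs $CS$ bits.

If $u_i$ is linked to $u_j$, both labels have length at most $3n_{u_i}$. Their relative position costs $C\log n_{u_i}$ bits. For the generators linked to $B$, choose a point of intersection with $B$ for each and list these points in increasing order. The list costs at most $|B|+k$ bits, and each position relative to its point costs $C\log n_u$ bits.

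The remaining data of a generator, including the positions of its core, its tails and their initial terms, cost $C\log n_u$ bits. The length and transition of a leaf cost $C|I_v|$ bits. The order of each sequence is recovered from the cores and the links. The total is at most $C(S+\sum_u\log n_u)\le CS$. ∎

**II. Small denominators along a history.** In this section and the next we use the following rule:

> A generator $u$ is frozen if and only if some overlap above $u$ has length greater than $n_u/20$ and lies within distance $n_u$ of $I_u$.

The rule can be applied from the root downwards, and it does not depend on $h$.

If $u$ is expanded, then $|\omega_{\hat u}|\le n_u/20$. By (H1), this overlap lies at one end of $I_u$, and $I_{\hat u}$ contains every site within $0.9n_u$ of it. Call $u$ *right-handed* if the overlap is at the right end of $I_u$. Its *pivot* is then $y_u=\max F_u$. Left-handed generators are treated symmetrically.

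**Lemma 3.** *An interval $Y$ of at most $\ell/10$ sites contains the pivots of at most two right-handed expanded generators with $n_u\ge\ell$.*

*Proof.* Let $u,u'$ be two such generators. Note that $I_{\hat u}\supset[y_u,y_u+0.9n_u]$, and likewise for $u'$.

Suppose neither of $\hat u,\hat u'$ lies below the other, and say $n_u\le n_{u'}$. The overlap at their lowest common ancestor contains $[\max Y,\min Y+0.9n_u]$. This freezes $u$, a contradiction. We may therefore assume that $\hat u$ lies below $\hat u'$.

The overlap $\omega_{\hat u}$ either meets $Y$ or lies to its right. It suffices to show that $u$ and $u'$ cannot be of the same type.

*Both overlaps meet $Y$.* Since $u$ is expanded, $|\omega_{\hat u'}|\le n_u/20$. This overlap contains an endpoint of each label joined at $\hat u'$. But one of these labels contains $I_{\hat u}$, and hence every site within $0.8n_u$ of $Y$. This is impossible.

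*Both overlaps lie to the right of $Y$.* Then $\omega_{\hat u}$ contains no flip of $u$. By (H2) it contains a flip $z$ of the other child, so $z\in F_{\hat u}$ and $z>\max Y$.

The label of the sibling of $u'$ lies to the right of $Y$, whereas $I_{\hat u}$ meets $Y$. Thus $\hat u$ lies below $u'$. Since $z\notin F_{u'}$, the flip $z$ is cancelled at some vertex $v$ between $\hat u$ and $u'$.

Tails have no flips, so $v$ is a commutator vertex. By (H1), both of its child labels have length at least $n_u$. Both contain $z$, and one contains every site within $0.9n_u$ of $z$. Hence $|\omega_v|\ge0.9n_u$. Since $z\in\omega_v\cap I_u$, this freezes $u$, a contradiction. ∎

Suppose now that we are given real functions $\tilde D_J(\sigma;h_J)$, defined for all $h_J\in[-w,w]^J$, such that
$$\mathrm{Lip}(\tilde D_J)\le e^{-m-2|J|}\ \text{ for all }J,\qquad |\tilde D_J|\le e^{-2|J|}\ \text{ for }|J|\ge m. \tag{S3}$$
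Lipschitz constants refer to the supremum norm on the fields. Section III constructs these functions as extensions of the time averages of the $D_J$.

For an expanded generator $u$, let $\tilde\Delta_u$ be the energy difference in its recorded window, computed with the $\tilde D_J$. By (S3), it is $3n_u$-Lipschitz. As a function of the field at any flip, it is monotone with slope of modulus between 1 and 3. Put
$$d_u=\mathrm{dist}(\tilde\Delta_u,2\pi\nu\mathbb Z),\qquad \Gamma_u=\min\{e^{9n_u},\max(1,1/d_u)\}.$$

**Lemma 4.** *There are absolute constants $s\in(0,1)$ and $C$ such that, for large $m$, every history satisfies $\mathbb E\prod_{u\ \mathrm{expanded}}\Gamma_u^{3s}\le C^S$.*

*Proof.* Let the *level* $b_u$ be the largest element of $\{0,1,2,4,8,\dots\}$ with $2^{b_u}\le\Gamma_u$. Then $\Gamma_u\le2\cdot4^{b_u}$ and $b_u\le13n_u$. Call $u$ *resonant* if $b_u>m+\sqrt{n_u}$. In that case $d_u\le2^{-b_u}$.

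By (H3) and Lemma 2, the nonresonant generators contribute at most $C^S$ to the product. There are at most $\prod_u(C\log n_u)\le C^S$ choices of the resonant generators and their levels. We show that each choice has probability at most $2^{-c\sum b_u}$, with the sum over resonant $u$. The lemma then follows with $s=c/6$.

By symmetry, assume that right-handed generators carry at least half of $\sum b_u$. Those of level $b$ have $n_u\ge b/13$. By Lemma 3, we can retain a fixed fraction of them whose pivots are more than $b$ apart. Do this at every level.

Divide $[-w,w]$ into equal cells of length between 1 and 2. Write the position of each $h_x$ within its cell in binary. The cells and digits are all independent. Let $h^{[b]}$ be the truncation after $b$ digits.

For a retained $u$ of level $b$, obtain $f_u$ from $\tilde\Delta_u$ by deleting the terms with $\max J>y_u+b$. Those that contribute contain $y_u$ and have $|J|>b>m$, so their sum is at most $2^{-b}$. Therefore $d_u\le2^{-b}$ implies the event
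$$\mathcal E_u=\big\{\mathrm{dist}\big(f_u(h^{[b]}),2\pi\nu\mathbb Z\big)\le8n_u2^{-b}\big\}.$$

Condition on everything except digits $b/2+1,\dots,b$ of $h_{y_u}$. Then $f_u(h^{[b]})$ takes $2^{b/2}$ equally likely values. They are at least $2^{-b}$ apart and lie in an interval of length less than 1. Since $\nu\ge1$ and $n_u\le b^2$, the conditional probability of $\mathcal E_u$ is at most
$$(16n_u+1)2^{-b/2}\le2^{-b/4}.$$

Order the retained generators by increasing level, and within a level by increasing pivot. No earlier event depends on the digits just used. Events of lower level involve only the first $b/2$ digits, and earlier events of level $b$ involve only sites to the left of $y_u$. Integrating in reverse order gives the bound $\prod2^{-b_u/4}$ over the retained generators, as required. ∎

**III. Proof of the Proposition.** We choose an absolute constant $K$ first, then $\mu$, and then take $m$ large. We define the functions $\tilde D_I$ and events $\mathcal B_I$ by induction on $|I|$. Call $h_I$ *good* if it avoids $\mathcal B_J$ for all $J\subset I$.

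For $|I|<m$, the events are given. Extend the time average of $D_I$ from the admissible set without increasing its Lipschitz constant. This is possible because a real $\beta$-Lipschitz function $f$ on any set has the extension $\inf_{h'}[f(h')+\beta\|h-h'\|_\infty]$. If the set is empty, take zero.

*The exceptional events.* For $|I|=N\ge m$, define
$$M_I=\sum_{\text{histories of }I}\ \prod_{\text{initial }v}e^{-\mu|I_v|}\prod_{\text{frozen }u}e^{-(\mu-K-30)|I_u|}\prod_{\text{expanded }u}C\Gamma_u^3 .$$
This involves only the $\tilde D_J$ with $J\subsetneq I$. Let $\mathcal B_I$ be the event that at least one of the following occurs:

- some off-diagonal transition with window $I$ and core length $n\in[N/3,N)$ has $d<e^{-9n}$, computed with the $\tilde D_J$;
- $M_I>e^{-(\mu-K)N}$.

The slope bound gives $\mathbb P(d<\epsilon)\le C\epsilon$ for each transition. The first alternative thus has probability at most $CN4^Ne^{-3N}\le\frac12e^{-N}$.

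For the second, note that a frozen label lies within distance $80|\omega_v|$ of some overlap $\omega_v$. The frozen labels therefore cover at most $161\omega$ sites. By (H3), their total length is at most $162\omega$, and $S\ge N+\omega/2$. If $\mu\ge648(K+30)$, the first two products in $M_I$ are together at most $e^{-\mu N-\mu\omega/4}$.

Using $(\sum_i x_i)^s\le\sum_i x_i^s$ and Lemmas 2 and 4, we obtain, for large $\mu$,
$$\mathbb EM_I^s\le e^{-s\mu N}\sum_{\omega\ge0}C_1^{N+\omega}e^{-s\mu\omega/4}\le2C_1^Ne^{-s\mu N}.$$
Neither $C_1$ nor $s$ depends on $K$ or $\mu$. Choose $K=(2+\log C_1)/s$. Markov's inequality then gives $\mathbb P(\mathcal B_I)\le e^{-N}$.

*Bounds at good points.* We claim that, if $h_I$ is good, all terms with label $I$ extend analytically to the polydisc of radius $e^{-10N}$ around it, where they satisfy
$$|V_I|\le M_I(h)\le e^{-(\mu-K)N},\qquad |A_I|\le e^{-(\mu-K-30)N}. \tag{S4}$$
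We also claim that the diagonal part $D_I$ satisfies assumption 2 of the Proposition, with good points and this polydisc.

Assume this for shorter labels. Consider a resolvent with core length $n<N$ and window inside $I$. At the real point $h$, its denominator equals the one computed with the $\tilde D_J$, so $d\ge e^{-9n}$. Across the polydisc, $\Delta$ changes by at most $3ne^{-10n}$ in time-averaged modulus. By (5) and a Neumann series, the resolvent stays analytic and is bounded by $\pi\max(1,1/d)$.

Now (S2) gives the bound on $A_I$, since $N\ge m\ge\mu$. The history expansion then gives $|V_I|\le M_I(h)$.

For $h'$ in the polydisc, Schwarz's lemma yields
$$|D_I(h)-D_I(h')|\le2e^{10N}e^{-(\mu-K)N}\|h-h'\|_\infty\le e^{-m-2N}\|h-h'\|_\infty .$$
For good $h'$ outside the polydisc, the same inequality follows directly from (S4). Extend the time average of $D_I$ from the good set as above, and truncate it at $\pm e^{-2N}$. The resulting $\tilde D_I$ satisfies (S3), which closes the induction.

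*Probability that all labels are good.* We use the Lovász local lemma [13]. It states that if $\mathbb P(\mathcal B_i)\le x_i\prod_{j\sim i}(1-x_j)$ on a dependency graph, then all the events are avoided with probability at least $\prod_i(1-x_i)$. Countable families follow by taking limits.

Here $\mathcal B_I$ depends only on $h_I$ and has probability at most $x_I^2$, where $x_I=e^{-\max(m,|I|)/2}$. For each site $y$, we have $\sum_{J\ni y}x_J\le\eta:=Cm^2e^{-m/2}$. Hence
$$\prod_{J\cap I\ne\emptyset}(1-x_J)\ge e^{-2\eta|I|}\ge x_I.$$
All events are therefore avoided with probability at least $e^{-2\eta L}\ge\exp(-e^{-m/3}L)$. On that event, (S4) gives the conclusion. ∎

**IV. Derivation of (7) and (8).** Let $\Delta^0$ be the energy difference computed from the fields and the $D^0_J$ with $|J|<m_1$. For $m_1\le|Q|<m$, let $\mathcal B_Q$ be the event that $|\Delta^0|<e^{-3m}$ for some off-diagonal transition whose flips are at distance at least $m_1$ from the complement of $Q$. This event depends only on $h_Q$. Its probability is at most $4^me^{-3m}\le e^{-m}$.

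Work in the polydisc of radius $e^{-4m}$ around an admissible point. The norm $\sup|f|+\int_0^1|f'|$ is submultiplicative, so Section I applies with $m_1$ in place of $m$ and $G_I=1/\Delta_I(\lambda)$.

Assume the bound on $V_J$ in (7) for labels shorter than the current core. By (6), each $\Delta_I$ differs from the value of $\Delta^0$ at the real point by at most
$$2me^{-4m}+2m\sum_{k\ge m_1}ke^{-2\mu_1k/3}\le\tfrac12e^{-3m}$$
in this norm. We may thus take $\Gamma=2e^{3m}$, and $C\Gamma^3\le e^{10m}$.

Expand every generator, freezing none. A history has at most $S/m_1$ generators, which contribute at most $e^{10mS/m_1}\le e^{\mu_1S/4}$. Lemma 2 gives
$$|V_I|\le\sum_{S\ge|I|}C^Se^{-3\mu_1S/4}\le e^{-2\mu_1|I|/3}.$$
This closes the induction. The bound on $A_I$ follows from (S2) and (6).

Writing $\Omega=e^{A^{(k)}}\cdots e^{A^{(1)}}$, we have
$$\Omega'\Omega^{-1}=\sum_j\int_0^1\mathrm{Ad}\big(e^{A^{(k)}}\cdots e^{A^{(j+1)}}e^{\theta A^{(j)}}\big)\,\partial_\lambda A^{(j)}\,d\theta .$$
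Each label belongs to at most $|I|^2$ steps. Lemma 1 therefore applies with $\epsilon=1$ and $\alpha=\mu_1/2-3$. Integrating over $\lambda$ and using (7) gives (8).

All these terms are analytic in the polydisc. The $D_J$ with $|J|<m_1$ do not depend on $h$. For $m_1\le|J|<m$, the Schwarz argument of Section III gives the Lipschitz constant $2e^{4m}e^{-2\mu_1|J|/3}\le e^{-m-2|J|}$, by (6). This verifies assumption 2.

**V. Locality estimates.** *Proof of Lemma 1.* Expand in nested commutators, and put $a_J=\sum_k\|A_J^{(k)}\|$. Terms in which each label $J$ occurs $k_J$ times have total norm at most $\|O\|\prod_J(2a_J)^{k_J}/k_J!$. If these labels and $B$ have union $I$, then $\sum_Jk_J|J|\ge|I|-|B|$. Thus
$$\frac{\|O_I\|}{\|O\|}\le e^{-(\alpha-2)(|I|-|B|)}\Big[\exp\Big(2\epsilon\sum_{J\subset I}e^{-2|J|}\Big)-1\Big].$$
The bracket is at most $e^{\epsilon|I|}-1\le\epsilon e^{|I|}$. ∎

*Reduction to smooth drives.* Mollifying in time preserves our assumptions, and the propagators converge. By Fatou's lemma, the conclusion of Theorem 1 holds for infinitely many of the mollified drives with probability at least $\exp(-\gamma^cL)$. For such $h$, use finite-dimensional compactness. First choose a subsequence along which $P(0)$ and the $\Phi_J(T)$ converge. For each $t\in(0,T)$, choose a further subsequence for $P(t)$ and the $\Phi_J(t)$. All the stated bounds pass to the limit.

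*Proof of the Corollary.* The estimates below are uniform in the volume. Call a segment $\Lambda$ *localized* if Theorem 1's conclusion holds for its own propagator $U_\Lambda$.

(a) The segment of length $\ell\approx\gamma^{-c/2}$ centred at $x$ is localized with probability at least $1-C\gamma^{c/2}$. The operator
$$\tau(t)=U_\Lambda(t)\tau_xU_\Lambda(t)^\dagger=P(t)^\dagger Z_xP(t)$$
is within $\gamma^c$ of $Z_x$. Its commutator with the terms crossing the boundary of $\Lambda$ is at most $Ce^{-\ell/5}$. Duhamel's formula gives $\|U(t)^\dagger\tau(t)U(t)-\tau_x\|\le Cte^{-\ell/5}$, which proves (a).

(b) We use the barrier argument of [9,14]. Constants here may depend on $T$. Let $\Lambda$ be localized, of length $\ell$. Up to an error $Ce^{-\ell/10}$, the terms crossing its two boundaries have length at most $\ell/10$.

Pass to the interaction picture with respect to the terms inside and outside $\Lambda$. Each of the three factors of $U_\Lambda(t)$ enlarges a support by at most $\ell/10$, up to an error $C\ell^2(1+t)e^{-\ell/10}$. For $P$, this follows by commuting with single-site operators outside the enlarged support and averaging over single-site unitaries there.

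Up to this error, the two boundary couplings act on opposite sides of the midpoint of $\Lambda$, so their propagators factorize. An operator initially outside $\Lambda$, on one side, does not cross the midpoint, up to a relative error $C\ell^2(1+t)^2e^{-\ell/10}$. For $\ell=\lceil40\log t\rceil$ this is $o(1/t)$.

Disjoint segments are independent. By Borel–Cantelli, almost surely for all large $\ell$ there are localized segments of length $\ell$ on both sides of the support of $O$, within distance $\ell e^{2\gamma^c\ell}$ of it. This distance is at most $t^{100\gamma^c}$ for large $t$, and decreasing $c$ gives (b). ∎

**VI. Proof of Theorem 2.** Set $W=1$ and
$$\ell=\lceil\log_2(\gamma^{-1}\log(1/\gamma))\rceil,\qquad q=e^{-(\ell-2)/\xi}.$$
Divide the chain, of length a multiple of $\ell$, into blocks of $\ell$ sites. Let $f(\lambda)=\frac15\cos2\pi\lambda$. Fix a smooth zero-mean function $\chi$ supported in $(0,\frac12)$, positive on $[\frac15,\frac3{10}]$, with $\sup|\chi|+\mathrm{Var}\,\chi\le1$. Drive each block by
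$$\gamma f(\lambda)Z_1+\gamma q\chi(\lambda)X_1\cdots X_\ell .$$
This drive belongs to our class. The block dynamics splits into two-level systems spanned by $\pm\sigma$, with $\sigma_1=1$. Their diagonal entries are $\pm(E_\sigma+\gamma f)$, where $E_\sigma=\sum_xh_x\sigma_x$, and their off-diagonal entry is $\gamma q\chi$.

*Some pair crosses.* We use the second-moment argument familiar from number partitioning. Let $\mathcal N$ count the $\sigma$ with $|E_\sigma|\le\epsilon:=\gamma/100$. Let $\rho_k$ be the density of a sum of $k$ fields. It is maximal at 0, and $\rho_k(0)\sim(2\pi k/3)^{-1/2}$ by the local central limit theorem. Each $\sigma$ is counted with probability $\pi_0=(2+o(1))\epsilon\rho_\ell(0)$, so $\mathbb E\mathcal N\to\infty$.

If $\sigma\ne\sigma'$ agree on $k$ sites, then $(E_\sigma\pm E_{\sigma'})/2$ are independent sums of $k$ and $\ell-k$ fields. Both configurations are counted with probability at most $2\epsilon^2\rho_k(0)\rho_{\ell-k}(0)$. This equals $(1+o(1))\pi_0^2$ for $|k-\ell/2|\le\ell^{2/3}$, and is always at most $C\ell\pi_0^2$. The other values of $k$ account for a fraction $o(1/\ell)$ of the pairs. Hence $\mathbb E\mathcal N^2=(1+o(1))(\mathbb E\mathcal N)^2$, and $\mathcal N\ge1$ with probability $1-o(1)$.

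*The crossing is adiabatic.* For such a $\sigma$, the function $E_\sigma+\gamma f$ changes sign at one point $\lambda_c\in[0,\frac12]$. On this interval the gap satisfies $\delta(\lambda)\ge c\gamma(q+|\lambda-\lambda_c|)$.

The adiabatic theorem [15] bounds the amplitude for leaving an instantaneous eigenstate of a two-level Hamiltonian $H(\lambda)$ by
$$C\nu\Big[\sum_{\rm endpoints}\frac{\|H'\|}{\delta^2}+\int\Big(\frac{\|H''\|}{\delta^2}+\frac{\|H'\|^2}{\delta^3}\Big)d\lambda\Big].$$
Here $\|H'\|,\|H''\|\le C\gamma$, so the bound is at most $C\nu/(\gamma q^2)$. Since $q^2\ge(\gamma/\log(1/\gamma))^{1/a}$, it is $o(1)$ under the hypothesis on $\nu$.

The first half-period therefore carries $\sigma$ to $-\sigma$, up to a phase and an error $o(1)$. During the second half-period the Hamiltonian is diagonal. Thus $\|U(T)^\dagger Z_xU(T)-Z_x\|\ge2-o(1)$ for every $x$ in the block. If $\tau$ commutes with $U(T)$, the left side is at most $2\|\tau-Z_x\|$. ∎

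The blocks are independent. In this example the conclusion of Theorem 1 therefore has probability at most $e^{-L/\ell}$, which is smaller than $\exp(-\gamma^cL)$ for small $\gamma$.
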